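\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\ep}{\varepsilon}

\begin{document}
\centerline{\bf Moduli of Legendrian Curves beyond the Generic Component}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify all germs of reduced Legendrian curves by polynomial normal forms, unique up to a diagonal group. When the generic plane projection has the topological type of $y^n=x^m$, $(n,m)=1$, we show that the moduli space has dimension $\frac5{32}n(m-n)$, with an error of at most $\frac32m$. Its generic component has dimension less than $m\sqrt n$.
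\end{abstract}

\section{Introduction}

The moduli problem for plane branches goes back to Zariski \cite{zar}. Delorme \cite{del} studied the generic branches with one Puiseux pair, and Peraire \cite{per} those with a given Zariski invariant. Hefez and Hernandes \cite{hh} found normal forms for all plane branches. These were extended to reducible curves in \cite{hr}. Genzmer \cite{gen} computed the dimension of the generic component for every class of branches.

Ara\'ujo and Neto \cite{an} posed the problem for Legendrian curves. They constructed the generic component for irreducible curves with one Puiseux pair. Mendes and Neto \cite{mn}, again for one Puiseux pair, stratified a microlocal semiuniversal deformation and constructed moduli spaces on the strata. Legendrian singularities of low complexity are classified in \cite{ish} and \cite{mz}.

In this paper we remove the three hypotheses of the main theorem of \cite{an}. The curve need not be generic, and it may have any number of Puiseux pairs and of branches. We then estimate the dimension of the whole moduli space. For the class of $y^n=x^m$, with $(n,m)=1$ and $m>2n$, we prove that
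\[
\Big|\dim\cM_{n,m}-\frac5{32}\,n(m-n)\Big|\le\frac32\,m .
\]
The generic component has dimension less than $m\sqrt n$. So the ratio of the generic dimension to the total dimension tends to zero as $n\to\infty$, uniformly in $m$.

The classification follows the strategy of \cite{hh}, in which terms of a parametrization are eliminated by a unipotent group. We use flows of contact vector fields and the homotopy method of Moser and Mather. The upper bound on the dimension combines a differentiation argument in the style of Terracini's lemma with an estimate for a Wronskian.

In sections 2 and 3 we encode a Legendrian curve by a generating series and study the action of contact transformations on it. In section 4 we prove the classification (Theorems \ref{normal} and \ref{branch}). In section 5 we compute the semigroup of a general curve with one Puiseux pair and a given Zariski invariant. In section 6 we prove the estimate above, together with an upper bound valid for every class of branches (Theorem \ref{dimension}). We do not determine the exact value of $\dim\cM_{n,m}$, nor a closed formula for the generic semigroup when there are several Puiseux pairs.

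\section{Legendrian curves and generating series}

By the Darboux theorem we may work in $(\C^3,0)$ with the contact form $\omega=dy-p\,dx$. Set $\cO=\C\{x,y,p\}$ and let $\fm$ be its maximal ideal. A \emph{contact transformation} is an automorphism $\Phi$ of $(\C^3,0)$ such that $\Phi^*\omega=\varphi\,\omega$ for a unit $\varphi$. Its derivative induces a linear map $L(\Phi)$ of the contact plane $\{y=0\}$, on which we use the coordinates $x,p$. Differentiating $\Phi^*\omega=\varphi\,\omega$ gives $\varphi(0)=\det L(\Phi)$. Every element of $GL_2$ is of the form $L(\Phi)$, as one sees by composing
\[
\Psi_{\lambda,\mu}(x,y,p)=(\lambda x,\mu y,\mu p/\lambda),\qquad \lambda,\mu\in\C^*,
\]
with $(x,y,p)\mapsto(x,y+x^2/2,p+x)$ and $(x,y,p)\mapsto(-p,y-xp,x)$.

A \emph{Legendrian curve} is a reduced curve germ $\Lambda$ on whose regular part $\omega$ vanishes. We number its branches $\Lambda_1,\dots,\Lambda_r$ and denote their multiplicities by $n_1,\dots,n_r$. Two curves are \emph{equivalent} if a contact transformation takes one to the other, respecting the numbering. To classify unnumbered curves one allows, in addition, the finitely many renumberings.

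The tangent lines of the branches lie in the contact plane. Let $\tau$ be the number of distinct ones. We say that $\Lambda$ is in \emph{standard position} if its first $\min(\tau,3)$ distinct tangent lines are, in order, $p=0$, $x=0$, $p=x$. Every Legendrian curve is equivalent to one in standard position. We consider only such curves from now on.

If $\Lambda_i$ is not tangent to $x=0$, it has a parametrization
\begin{equation}\label{first}
x=t_i^{n_i},\qquad y=f_i(t_i),\qquad p=df_i/dx .
\end{equation}
Otherwise it has a parametrization
\begin{equation}\label{second}
p=t_i^{n_i},\qquad y-xp=f_i(t_i),\qquad x=-df_i/dp .
\end{equation}
In both cases $f_i$ has order at least $2n_i$, and the parameter $t_i$ is unique up to an $n_i$-th root of unity. We call $f=(f_1,\dots,f_r)$ a \emph{generating series} of $\Lambda$. It is an element of $\widetilde\cO=\prod_i\C\{t_i\}$. We write $\imath$ for the parametrization, $\imath^*:\cO\to\widetilde\cO$ for the pull-back, and $t^k\widetilde\cO$ for $\prod_it_i^k\C\{t_i\}$. If $f_\ep$ depends holomorphically on $\ep$, both (\ref{first}) and (\ref{second}) give
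\begin{equation}\label{omega}
\omega(\partial_\ep\imath_\ep)=\partial_\ep f_\ep .
\end{equation}

Two Legendrian curves are \emph{equisingular} if their generic plane projections have the same topological type. This type does not depend on the generic Legendrian projection and is a contact invariant \cite{neto}.

Suppose that $\Lambda$ is a branch. Then $(x,y)$ is a generic projection, and the equisingularity class is given by the characteristic exponents $(n;\beta_1,\dots,\beta_g)$ of $x=t^n$, $y=f(t)$. We write $v(h)$ for the order of $\imath^*h$, and also $v(u)$ for the order of a series $u$ in $t$. The \emph{semigroup} $\Gamma$ of $\Lambda$ is the set of finite values of $v$ on $\cO$. The elements of $\mathbb N\setminus\Gamma$ are its \emph{gaps}. The number $\#(\Gamma\cap[0,k))$ is the rank of the linear map
\begin{equation}\label{rank}
\imath^*:\cO/\fm^k\longrightarrow\C\{t\}/(t^k).
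\end{equation}

\section{Contact transformations}

Set $\fw=(y,x^2,xp,p^2)$. This is the ideal of the functions of $\fm$ whose differential at the origin vanishes on the contact plane. It is therefore preserved by all contact transformations. Define an ideal $\fj$ and a group $\cJ$ as follows.
\begin{itemize}
\item If $\tau=1$, then $\fj=\fm\fw+(p^2)$, and $\cJ$ consists of the contact transformations $\Phi$ such that $L(\Phi)$ has the form $(x,p)\mapsto(x+bp,p)$.
\item If $\tau\ge2$, then $\fj=\fm\fw$, and $\cJ$ consists of those such that $L(\Phi)$ is the identity.
\end{itemize}
An equivalence between two curves in standard position has the form $\Psi_{\lambda,\mu}\Phi$, with $\Phi\in\cJ$ and with $\mu=\lambda^2$ if $\tau\ge3$. Such a map preserves $\fj$.

If $\Phi\in\cJ$, then $\varphi(0)=1$ and $D\Phi(0)$ is unipotent. Moreover, $\Phi(\Lambda_i)$ has a unique parameter of the form $t_i'=t_i+O(t_i^2)$ in which it is given by (\ref{first}) or (\ref{second}). This defines an action $f\mapsto\Phi f$ of $\cJ$ on generating series. For fixed $f$, each jet of $\Phi f$ depends only on a finite jet of $\Phi$.

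The contact vector fields are the fields
\[
X_h=-h_p\,\partial_x+(h-ph_p)\,\partial_y+(h_x+ph_y)\,\partial_p,\qquad h=\omega(X_h).
\]
The field $X_h$ vanishes at the origin if and only if $h\in\fw$. If $h\equiv ax^2+bxp+cp^2+dy$ modulo $\fm\fw$, its linear part on the contact plane is
\begin{equation}\label{linear}
-(bx+2cp)\,\partial_x+(2ax+(b+d)p)\,\partial_p .
\end{equation}
Hence the flow of $X_h$ lies in $\cJ$ when $h\in\fj$, even if $h$ depends on time.

Let $\Phi_\ep$ be a holomorphic family in $\cJ$ with $\partial_\ep\Phi_\ep=D\Phi_\ep\cdot X_{h_\ep}$ and $\Phi_\ep^*\omega=\varphi_\ep\omega$. Let $f_\ep$ be a holomorphic family of generating series with fixed multiplicities and tangents. Differentiate $\Phi_\ep\circ\imath_\ep$ in $\ep$ and apply $\omega$. The change of parameter does not contribute, because the curves are Legendrian. By (\ref{omega}),
\begin{equation}\label{variation}
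\big(\partial_\ep(\Phi_\ep f_\ep)\big)(t')=\big(\imath_\ep^*\varphi_\ep\cdot(\imath_\ep^*h_\ep+\partial_\ep f_\ep)\big)(t).
\end{equation}

\begin{lemma}\label{flow}
Let $f$ be a generating series.

\emph{(i)} If $h\in\fj$, then $\exp(X_h)f-f$ and $\imath^*h$ have the same leading term on each branch.

\emph{(ii)} Given $\Phi\in\cJ$ and an integer $N$, there is $h\in\fj$ such that $\Phi f\equiv\exp(X_h)f$ modulo $t^N\widetilde\cO$.
\end{lemma}
Proof. Apply (\ref{variation}) with $f_\ep=f$ and $\Phi_\ep=\exp(\ep X_h)$. Since $\varphi_\ep(0)=1$ and $t_i'=t_i+O(t_i^2)$, the series $\partial_\ep(\Phi_\ep f)$ has the same leading term as $\imath^*h$ on each branch, for every $\ep$. Integration over $[0,1]$ gives (i).

If $\Phi\in\cJ$, then $\Phi^*$ is unipotent on each $\cO/\fm^k$. Its logarithm $X$ is a formal vector field vanishing at the origin. The Taylor coefficients of $\exp(\ep X)$ are polynomials in $\ep$. The identity $\exp(\ep X)^*\omega\wedge\omega=0$ holds when $\ep$ is an integer, hence for all $\ep$. Therefore $X=X_{\hat h}$ for a formal series $\hat h$. The linear part of $X$ on the contact plane is $\log L(\Phi)$. By (\ref{linear}), $\hat h$ belongs to the completion of $\fj$. Take for $h$ a truncation of $\hat h$ of sufficiently high order. q.e.d.

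\medskip
The local ring of $\Lambda$ has a conductor in $\widetilde\cO$, and $\fj\supset\fm^3$. Hence there is $c\ge1$ such that
\begin{equation}\label{cond}
t^c\widetilde\cO\subset\imath^*\fj .
\end{equation}
The same $c$ works for all the series in the orbit $\cJ f$.

\begin{lemma}\label{determinacy}
Assume \emph{(\ref{cond})}, and set $N=c+2\max n_i$. If $u\in t^N\widetilde\cO$, then $f+u\in\cJ f$.
\end{lemma}
Proof. Set $f_\ep=f+\ep u$ and fix $\ep_0\in[0,1]$. Let $\ell$ be a linear form in $x,p$ that vanishes on no tangent line of $\Lambda$. Through $\imath_\ep^*$, the ideal $M=\prod_it_i^c\C\{t_i,\ep-\ep_0\}$ is a finite module over $\C\{\ell,\ep-\ep_0\}$. The monomials $t_i^k$, $c\le k<c+n_i$, form a basis of $M/(\ell,\ep-\ep_0)M$.

Choose $h_{i,k}\in\fj$ with $\imath^*h_{i,k}=t_i^k$. On the $i$-th branch $\imath_\ep\equiv\imath$ modulo $t_i^{c+n_i}$. By Nakayama's lemma the series $\imath_\ep^*h_{i,k}$ generate $M$. So there is $h_\ep\in\fj$, holomorphic in $\ep$ near $\ep_0$, with $\imath_\ep^*h_\ep=-u$.

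Let $\Phi_\ep$ be the inverse of the flow of $-X_{h_\ep}$ starting at time $\ep_0$. Then $\partial_\ep\Phi_\ep=D\Phi_\ep\cdot X_{h_\ep}$, and (\ref{variation}) shows that $\Phi_\ep f_\ep$ is constant. Thus the orbit of $f_\ep$ is locally constant on $[0,1]$. q.e.d.

\section{Normal forms}

Order the monomials $t_i^k$ of $\widetilde\cO$ first by $k$ and then by $i$. The \emph{leading monomial} of a nonzero series is the smallest one that occurs in it. Let $E$ be the set of leading monomials of the nonzero elements of $\imath^*\fj$. Equivalences preserve $\fj$ and the orders along the branches, so $E$ is a contact invariant. By (\ref{cond}), it contains all but finitely many monomials. We say that $f$ is a \emph{normal form} if no monomial of $E$ occurs in $f$. A normal form is a tuple of polynomials.

Let $\mathcal D$ be the group of the tuples $(\lambda,\mu,\theta_1,\dots,\theta_r)\in(\C^*)^{r+2}$ such that
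\begin{itemize}
\item $\theta_i^{n_i}=\lambda$ for the branches of type (\ref{first}),
\item $\theta_i^{n_i}=\mu/\lambda$ for the branches of type (\ref{second}),
\item $\mu=\lambda^2$ if $\tau\ge3$.
\end{itemize}
It acts diagonally on the coefficients, by $f_i(t_i)\mapsto\mu f_i(t_i/\theta_i)$. This action accounts for the maps $\Psi_{\lambda,\mu}$ and for the choice of the parameters.

\begin{theorem}\label{normal}
Every Legendrian curve is equivalent to a curve given by a normal form. Two normal forms define equivalent curves if and only if they have the same multiplicities, their branches have the same types \emph{(\ref{first})} or \emph{(\ref{second})}, and they lie in the same orbit of $\mathcal D$.
\end{theorem}
Proof. We show that each orbit of $\cJ$ contains exactly one normal form.

Let $N$ be as in Lemma \ref{determinacy}. Given a monomial of $E$, Lemma \ref{flow}(i) allows us to cancel its coefficient in $f$ without changing the coefficients of smaller monomials. We do this, in increasing order, for the monomials of $E$ of degree less than $N$. We then remove all the terms of degree at least $N$ by Lemma \ref{determinacy}. The result is a normal form.

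Suppose that $f$ and $f'=\Phi f$ are distinct normal forms, with $\Phi\in\cJ$. By both parts of Lemma \ref{flow}, the leading monomial of $f'-f$ is the leading monomial of some $\imath^*h$, $h\in\fj$. So it belongs to $E$. This is impossible, since it occurs neither in $f$ nor in $f'$.

Finally, let $f$ and $f'$ be normal forms of equivalent curves. Then $f'=d\,\Phi f$ with $d\in\mathcal D$ and $\Phi\in\cJ$. Since $d$ acts diagonally, $\Phi f=d^{-1}f'$ is a normal form. Hence $\Phi f=f$ and $f'=df$. The converse is clear. q.e.d.

\medskip
For a branch, the set $E$ can be read off from the semigroup. Fix a class $(n;\beta_1,\dots,\beta_g)$ with $n\ge2$, and set
\[
m=\beta_1,\qquad q=m-n,\qquad z=my-nxp .
\]
Then $m>2n$, $n$ does not divide $m$, and $(x,p,z)$ is a system of coordinates. We write $\langle n,q\rangle$ for the semigroup generated by $n$ and $q$.

\begin{lemma}\label{zariski}
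Let $f=a_mt^m+a_st^s+\cdots$, with $a_ma_s\ne0$, $s>m$ and $s\notin\langle n,q\rangle$. Then $s=\min(\Gamma\setminus\langle n,q\rangle)$. For $k>m$, we have $t^k\in E$ if and only if $k\in\Gamma\setminus\{s\}$.
\end{lemma}
Proof. On the curve, $v(z)=s$ and $p=at^q(1+O(t^{s-m}))$ with $a\neq0$. Give $x$ and $p$ the weights $n$ and $q$. The monomials of weight at most $m$ are $p$, $xp$ and some powers of $x$. Their weights are distinct. Those of weight greater than $m$ belong to $\fj$.

Let $F\in\C\{x,p\}$ have weighted order $w$. If $w\le m$, then $v(F)=w$. If $w>m$, then $F\in\fj$ and $\imath^*F\equiv F(t^n,at^q)$ modulo $t^{s+1}$. In both cases $v(F)\in\langle n,q\rangle$ or $v(F)>s$.

Write $h\in\cO$ as $F+\alpha z+zh'$, with $F\in\C\{x,p\}$, $\alpha\in\C$ and $h'\in\fm$. Then $zh'\in\fj$ and $v(zh')>s$. If $v(h)<s$, then $v(h)=v(F)\in\langle n,q\rangle$. This proves the first statement.

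If $v(h)>m$, then $w>m$, so $h\in\fj$ if and only if $\alpha=0$. Since $v(F+zh')\ne s$, we have $v(h)\ne s$ when $\alpha=0$, and $v(h)\le s$ when $\alpha\neq0$. This settles the case $k\ge s$. The elements of $\Gamma$ strictly between $m$ and $s$ are orders of monomials in $x,p$ that belong to $\fj$. q.e.d.

\medskip
When $\Gamma\ne\langle n,q\rangle$, we call $s=\min(\Gamma\setminus\langle n,q\rangle)$ the \emph{Zariski invariant} of the Legendrian branch. Let $\cX_\Gamma$ be the set of the polynomials
\begin{equation}\label{short}
f=t^m+t^s+\sum_{i>s,\ i\notin\Gamma}a_it^i
\end{equation}
that define a branch of the given class with semigroup $\Gamma$. The group $W_{s-m}$ of the $(s-m)$-th roots of unity acts on $\cX_\Gamma$ by $a_i\mapsto\theta^{i-m}a_i$. We call an exponent $i$ \emph{admissible} if it is divisible by the greatest common divisor of $n$ and the $\beta_j\le i$.

\begin{theorem}\label{branch}
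Let $\cM$ be the set of equivalence classes of Legendrian branches of class $(n;\beta_1,\dots,\beta_g)$.

\emph{(i)} Finitely many semigroups occur in $\cM$. The semigroup $\langle n,q\rangle$ occurs only when $(n,m)=1$, and then only for the class of $f=t^m$. For any other $\Gamma$, the set $\cX_\Gamma$ is locally closed in an affine space, and the stratum of $\cM$ with semigroup $\Gamma$ is $\cX_\Gamma/W_{s-m}$.

\emph{(ii)} Let $\Gamma$ be the semigroup of a general branch of the class, and assume $\Gamma\ne\langle n,q\rangle$. Its stratum is a dense Zariski open subset of the weighted projective space with weights $i-m$, where $i$ runs over $s$ and the admissible gaps of $\Gamma$ greater than $s$.
\end{theorem}
Proof. Let $f$ be a normal form. Since $v(f)>2n$ and $x^3\in\fj$, no power of $t^n$ occurs in $f$. Hence $v(f)=m$, and in particular $t^m\notin E$. Each element of $\langle n,q\rangle$ greater than $m$ is the order of a monomial of $\fj$. So either $f=a_mt^m$, or $f$ is as in Lemma \ref{zariski}. In the first case $(n,m)=1$ and $\Gamma=\langle n,q\rangle$.

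By Lemma \ref{zariski}, the normal forms with semigroup $\Gamma\neq\langle n,q\rangle$ are exactly the polynomials
\[
a_mt^m+a_st^s+\sum_{i>s,\ i\notin\Gamma}a_it^i,\qquad a_ma_s\ne0,
\]
that have this semigroup. The group $\mathcal D$ acts by $f(t)\mapsto\mu f(t/\theta)$, with $\mu,\theta\in\C^*$ arbitrary. After normalizing $a_m=1$ we are left with the action $a_i\mapsto\theta^{i-m}a_i$ of $\C^*$. After normalizing $a_s=1$ we are left with $W_{s-m}$.

The semigroup $\Gamma$ contains that of the plane curve $(x,y)$, which depends only on the class. So finitely many $\Gamma$ occur, and $\Gamma$ is determined by finitely many of the ranks (\ref{rank}). These are ranks of matrices whose entries are polynomials in finitely many coefficients of $f$. The class itself is defined by the vanishing of the non-admissible coefficients and the non-vanishing of the $a_{\beta_j}$. This proves (i).

The truncated series of the class form an irreducible variety. The general semigroup is therefore the one for which all the ranks are maximal. This is an open condition on the admissible coefficients of a normal form, and by (i) some normal form satisfies it. Taking the quotient by $\C^*$ gives (ii). q.e.d.

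\medskip
For $g=1$, part (ii) is the generic component of \cite{an}. The arXiv version of that paper states its final theorem with $W_n$ as the residual group. With only $a_m=1$ normalized, the residual group is $\C^*$, in agreement with the weighted projective space announced in its introduction.

We define $\dim\cM$ to be the largest dimension of a stratum.

\section{The generic semigroup with a given Zariski invariant}

\begin{lemma}\label{tangent}
Let $\imath_\ep$ be a holomorphic family of parametrized branches in $(\C^3,0)$ with constant semigroup $\Gamma$. Let $h\in\cO$ have order at least $k$ along $\imath_0$. Then the order of $\partial_\ep(\imath_\ep^*h)|_{\ep=0}$ belongs to $\Gamma$ or is at least $k$.
\end{lemma}
Proof. The maps (\ref{rank}) have constant rank, so their kernels form a vector bundle. Extend $h$ to a holomorphic section $h_\ep$ of this bundle. Differentiating $\imath_\ep^*h_\ep\equiv0$ at $\ep=0$ gives $\partial_\ep(\imath_\ep^*h)\equiv-\imath_0^*(\partial_\ep h_\ep)$ modulo $t^k$. q.e.d.

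\medskip
In the rest of this section $(n,m)=1$, and $s>m$ is a gap of $\langle n,q\rangle$. All the gaps of $\langle n,q\rangle$ are less than $nq$. Set
\[
N_s(k)=\#\{(a,b,c)\in\mathbb N^3: an+bq+cs<k\}.
\]
Let $\Gamma_s$ be the semigroup of the Legendrian branch given by a general polynomial $f=t^m+\sum_{s\le i\le D}a_it^i$, where $D$ is large. For the smallest $s$ this is the semigroup computed by a different method in \cite{an}.

\begin{theorem}\label{semigroup}
The number of gaps of $\Gamma_s$ less than $k$ is $\max_{0\le l\le k}(l-N_s(l))$. The set $\cX_{\Gamma_s}$ is a dense open subset of an affine space of dimension
\[
d(s)=\max_{l\ge0}\,(l-N_s(l))-(s-N_s(s)).
\]
\end{theorem}
Proof. The coordinates $x,p,z$ have orders $n,q,s$. So $\Gamma_s$ has at most $N_s(l)$ elements less than $l$. This gives the lower bound for the number of gaps.

For the upper bound, take $f=t^m+\ep u$ with $u=\sum_{s\le i\le D}a_it^i$. For $\ep\ne0$ the local ring of the branch is generated by
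\[
t^n,\qquad \frac mnt^q+\ep\frac{u'}{nt^{n-1}},\qquad mu-tu' .
\]
The map $u\mapsto mu-tu'$ is a bijection of the space of these polynomials. Let $\ep$ tend to $0$. By the semicontinuity of the ranks (\ref{rank}), it suffices to prove the upper bound for the space curve
\[
x=t^n,\qquad p=t^q,\qquad z=\zeta(t),
\]
where $\zeta$ is a general polynomial with exponents in $[s,D]$. Let $v$ now denote the order along this curve.

If there is no gap less than $k$, there is nothing to prove. Otherwise let $l-1$ be the largest one, and set $I=\{h:v(h)\ge l\}$. Note that $l\le nq$. It suffices to show that $I$ has codimension $N_s(l)$.

Let $h\in I$ and suppose that $j=l-1-v(h_z)\ge s$. The semigroup is constant along the family $\zeta+\ep t^j$ for small $\ep$. The derivative of $h$ along this family is $h_zt^j$, whose order is the gap $l-1$. This contradicts Lemma \ref{tangent}. Hence $v(h_z)\ge l-s$, that is, $zh_z\in I$.

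So $I$ is stable under $z\partial_z$, and it contains $z^l$. It is therefore generated by elements $F(x,p)z^c$. Distinct monomials in $x,p$ of weight less than $nq$ have distinct weights. Hence $F z^c\in I$ only if every monomial of $F$ has weight at least $l-cs$. Thus $I$ is generated by the monomials in $x,p,z$ of weight at least $l$, as required.

By Lemma \ref{zariski}, $\Gamma_s$ has Zariski invariant $s$, and it has $s-N_s(s)$ gaps less than $s$. So it has $d(s)$ gaps greater than $s$. For the polynomials (\ref{short}), having semigroup $\Gamma_s$ is a maximal rank condition. It is satisfied by some of them, by Theorem \ref{branch}. q.e.d.

\medskip
We denote by $\cM_{n,m}$ the moduli space of the class $(n;m)$.

\begin{corollary}\label{generic}
The generic component of $\cM_{n,m}$ has dimension less than $m\sqrt n$.
\end{corollary}
Proof. If $\langle n,q\rangle$ has no gap greater than $m$, then $\cM_{n,m}$ is a point. Otherwise let $s$ be the first such gap. Then $s<m+n$, so $qs<m^2$. Every normal form with $a_m=1$ lies in the family $t^m+\sum_{i\ge s}a_it^i$. Hence $\Gamma_s$ is the generic semigroup. Comparing with the volume of a simplex gives $N_s(l)\ge l^3/(6nqs)$. Therefore
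\[
d(s)\le\max_{l\ge0}\Big(l-\frac{l^3}{6nqs}\Big)\le\frac23\sqrt{2nqs}<m\sqrt n .\qquad\text{q.e.d.}
\]

\begin{example}
Let $n=10$ and $m=111$. The generic component has $s=112$. The maximum of $l-N_s(l)$ is attained at $l=330$, and $d(112)=210-98=112$. For $s=152$ it is attained at $l=400$, and $d(152)=245-130=115$. So the generic component is not the stratum of largest dimension.
\end{example}

\section{The dimension of the moduli}

Fix a class $(n;\beta_1,\dots,\beta_g)$ with $n\ge2$. Let $\Gamma^0$ be the semigroup of the plane branch $(x,p)$. This branch has characteristic exponents $(n;\beta_1-n,\dots,\beta_g-n)$, so $\Gamma^0$ depends only on the class. Let $\delta$ be its number of gaps. Its conductor is $2\delta$.

\begin{theorem}\label{dimension}
\emph{(i)} If $(n,m)=1$ and $m>2n$, then
\[
\Big|\dim\cM_{n,m}-\frac5{32}\,n(m-n)\Big|\le\frac32\,m .
\]
\emph{(ii)} For every class of branches, $\dim\cM\le\delta/3+\lceil2\delta/n\rceil+2n$.
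\end{theorem}

With one Puiseux pair, $2\delta=(n-1)(q-1)$. So (i) shows that the constant $1/3$ in (ii) cannot be replaced by a constant smaller than $5/16$.

We first set up the proof of the upper bounds. Fix a stratum of positive dimension and a smooth point $f$ of a component of $\cX_\Gamma$ of maximal dimension. Let $T$ be the tangent space at $f$. It is a space of polynomials whose exponents are gaps of $\Gamma$. Let $v(T)$ be the set of orders of its nonzero elements. Then
\[
\dim\cX_\Gamma=\#v(T),\qquad v(T)\cap\Gamma=\emptyset .
\]

For $j\ge1$ set $B_j=[(j-1)n,jn)$, $\rho_j=\#(\Gamma\cap B_j)$ and $\gamma_j=n-\rho_j$. Since $n\in\Gamma$, the number $\rho_j$ counts the residue classes modulo $n$ that contain an element of $\Gamma$ less than $jn$. In particular $\gamma_j$ is non-increasing. Define $\rho_j^0$ and $\gamma_j^0$ in the same way from $\Gamma^0$.

For $j\ge0$, let $\sigma(j)$ be the largest integer $l$ such that
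\[
v(h)\ge jn\ \Longrightarrow\ v(h_y)\ge ln\qquad\text{for all }h\in\cO .
\]
Taking for $h$ a reduced equation of the plane curve $(x,y)$ shows that $\sigma$ is finite and bounded. It is non-decreasing, and $\sigma(0)=0$. Replacing $h$ by $xh$ shows that $\sigma(j+1)\le\sigma(j)+1$. Thus $j-\sigma(j)$ is also non-decreasing.

The positive integers split into two increasing sequences. The first consists of the finitely many $\kappa_1<\kappa_2<\cdots$ at which $\sigma(j)=\sigma(j-1)+1$. The second consists of the $\nu_1<\nu_2<\cdots$ at which $\sigma(j)=\sigma(j-1)$. They satisfy
\[
\sigma(\kappa_u)=u,\qquad \nu_i-\sigma(\nu_i)=i .
\]

\begin{lemma}\label{count}
We have $\dim\cX_\Gamma\le\lceil2\delta/n\rceil+2n+\sum_u\gamma_{\kappa_u}$.
\end{lemma}
Proof. Fix $i\ge1$ and set $j=\nu_{i+1}$. Choose $h\in\cO$ with $v(h)\ge jn$ and $v(h_y)<(\sigma(j)+1)n$. Set
\[
e=\min\big(v(h_y),\,v(h_p)-n\big).
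\]
Then $e+n\in\Gamma$. For every $l\in B_i$ we have $l+e<(i+\sigma(j)+1)n=jn$.

Let $\xi=t^l+\cdots$ be an element of $T$ with $l\in B_i$. It is tangent to a holomorphic arc in $\cX_\Gamma$. The derivative of $\imath^*h$ along this arc is
\[
h_y\,\xi+h_p\,\frac{\xi'}{nt^{n-1}}=(\alpha+\beta l)\,t^{l+e}+\cdots,
\]
where $(\alpha,\beta)\ne(0,0)$ depends only on $h$. By Lemma \ref{tangent}, $l+e\in\Gamma$ unless $\alpha+\beta l=0$. Hence $l+e+n\in\Gamma$ for all $l\in v(T)\cap B_i$, with at most one exception. Also $l+e+n\in\Gamma$ for all $l\in\Gamma\cap B_i$.

These integers $l+e+n$ are less than $(j+1)n$ and are distinct modulo $n$. Therefore $\#(v(T)\cap B_i)-1+\rho_i\le\rho_{j+1}$. Since $j+1\le\nu_{i+2}$, we obtain
\[
\#(v(T)\cap B_i)\le1+\gamma_i-\gamma_{\nu_{i+2}} .
\]
For $i>\lceil2\delta/n\rceil$ the block $B_i$ contains no gap, and $\gamma_i=\gamma_{\nu_{i+2}}=0$. Summing over the other $i$ gives
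\[
\#v(T)\le\lceil2\delta/n\rceil+\sum_{i\ge1}\gamma_i-\sum_{i\ge3}\gamma_{\nu_i}
=\lceil2\delta/n\rceil+\gamma_{\nu_1}+\gamma_{\nu_2}+\sum_u\gamma_{\kappa_u}.
\]
Finally, $\gamma_{\nu_1}+\gamma_{\nu_2}\le2n$. q.e.d.

\medskip
The next lemma says that the semigroup is dense wherever $\sigma$ is large. We denote the iterates of $\sigma$ by $\sigma^2$ and $\sigma^3$.

\begin{lemma}\label{wronskian}
Let $j\ge1$ and $l=j+\sigma(j)+\sigma^2(j)+\sigma^3(j)$. Then $\gamma_j\le\gamma_l^0$.
\end{lemma}
Proof. Set $S=\C\{x,p\}$ and $P=S\oplus Sy\oplus Sy^2\oplus Sy^3$. Let $S_k$ and $P_k$ be the submodules on which $v\ge kn$. Multiplication by $x$ gives an exact sequence
\[
0\to P/P_{j-1}\to P/P_j\to P/(xP+P_j)\to0 .
\]
Hence $\dim P/(xP+P_j)=\#(v(P)\cap B_j)\le\rho_j$. In the same way, $\dim S/(xS+S_l)=\rho_l^0$.

The image of $P_j$ in $P/xP=\C\{p\}^4$ has finite codimension, so it is free of rank $4$. Choose $h_0,\dots,h_3\in P_j$ that map to a basis. Let $W\in S$ be the determinant of their coefficients as polynomials in $y$. Then
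\[
\dim S/(x,W)=\operatorname{ord}_pW(0,p)=\dim P/(xP+P_j)\le\rho_j .
\]
The matrix $(\partial_y^ah_b/a!)_{0\le a,b\le3}$ is the product of a unitriangular matrix and the matrix of coefficients. So its determinant is also $W$. By the definition of $\sigma$, the entries of its row $a$ have order at least $n\sigma^a(j)$. Hence $W\in S_l$, and
\[
\rho_l^0=\dim S/(xS+S_l)\le\dim S/(x,W)\le\rho_j .\qquad\text{q.e.d.}
\]

\medskip\noindent
Proof of Theorem \ref{dimension}. Set
\[
\psi(u)=\kappa_u+u+\sigma(u)+\sigma^2(u).
\]
This function is increasing. By Lemmas \ref{count} and \ref{wronskian},
\begin{equation}\label{master}
\dim\cX_\Gamma\le\lceil2\delta/n\rceil+2n+\sum_u\gamma^0_{\psi(u)} .
\end{equation}

Since $\kappa_u\ge u$ and $j-\sigma(j)$ is non-decreasing, $\kappa_u-u\ge u-\sigma(u)$. Hence $\psi(u)\ge3u$. The sequence $\gamma_l^0$ is non-increasing and has sum $\delta$. So the sum in (\ref{master}) is at most $\delta/3$. This proves (ii).

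Assume from now on that $(n,m)=1$, so that $\Gamma^0=\langle n,q\rangle$. The smallest elements of $\Gamma^0$ in the residue classes modulo $n$ are $0,q,\dots,(n-1)q$. Hence
\[
\gamma_l^0\le\frac nq\max(q-l,0),\qquad \lceil2\delta/n\rceil\le q .
\]
Let $U$ be the number of indices $u$ with $\psi(u)<q$, and set $\Delta=U-\sigma(U)$. We claim that
\begin{equation}\label{eightfifths}
\sum_{u=1}^U\psi(u)\ge\frac85\,U^2 .
\end{equation}

Since $\sigma(j)$ is the number of $u$ with $\kappa_u\le j$, we have
\[
\sum_{j=1}^U\sigma(j)=\sum_{u=1}^{\sigma(U)}(U+1-\kappa_u).
\]
Moreover, $\kappa_{\sigma(U)+i}\ge U+i$ for $1\le i\le\Delta$. Therefore
\[
\sum_{u=1}^U(\kappa_u+\sigma(u))\ge\sigma(U)(U+1)+\sum_{i=1}^\Delta(U+i)\ge U^2+\frac{\Delta^2}2 .
\]
For $0\le u\le U$ we have $\sigma(u)\ge u-\Delta$, and hence $\sigma^2(u)\ge u-2\Delta$. Set $R=\max(U-2\Delta,0)$. Then $\sum_{u=1}^U\sigma^2(u)\ge R^2/2$. Adding $\sum_{u=1}^Uu\ge U^2/2$, we get
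\[
\sum_{u=1}^U\psi(u)\ge\frac32U^2+\frac12(\Delta^2+R^2).
\]
By the Cauchy--Schwarz inequality, $U^2\le(2\Delta+R)^2\le5(\Delta^2+R^2)$. This proves (\ref{eightfifths}).

It follows that the sum in (\ref{master}) is at most
\[
\frac nq\Big(qU-\frac85U^2\Big)\le\frac5{32}\,nq .
\]
Since $q+2n=m+n<\frac32m$, this gives the upper bound in (i).

It remains to prove the lower bound. Set $A=nq$. If $A\le8m$, then $\frac5{32}A-\frac32m<0$ and there is nothing to prove. Assume $A>8m$. The largest gap of $\langle n,q\rangle$ is $A-m$, so there is a smallest gap $s\ge A/8$. It satisfies $s>m$. The integers of $[A/8,s]$ belong to $\Gamma_s$. By Theorem \ref{semigroup}, $d(s)$ is therefore at least the number of gaps of $\Gamma_s$ in $[A/8,7A/16)$.

Let $N^0(w)$ be the number of $(a,b)\in\mathbb N^2$ with $an+bq<w$. Comparing with the areas of two triangles gives
\[
\frac{w^2}{2A}\le N^0(w)\le\frac{(w+m)^2}{2A}\qquad\text{for }w\ge0 .
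\]
The number of elements of $\Gamma_s$ in $[A/8,7A/16)$ is at most
\begin{align*}
N_s(7A/16)-N^0(A/8)&\le\sum_{k\in\{1,3,5,7\}}N^0(kA/16)-\frac A{128}\\
&\le\frac{21A}{128}+m+\frac{2m^2}A-\frac A{128}\ \le\ \frac5{32}A+\frac54m .
\end{align*}
The interval contains at least $\frac5{16}A-1$ integers, and $m\ge5$. Hence
\[
\dim\cM_{n,m}\ge d(s)\ge\frac5{32}A-\frac54m-1\ge\frac5{32}A-\frac32m .\qquad\text{q.e.d.}
\]

\medskip
The proof also locates a large stratum. Up to an error of at most $3m$, the dimension of $\cM_{n,m}$ is attained by the general curves whose Zariski invariant is the first gap of $\langle n,m-n\rangle$ that is at least $n(m-n)/8$, provided that $n(m-n)>8m$.

\end{document}
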